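\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\STAR}{\textup{$(\star)$}}

\title{The Optimality of Fibonacci Lattice Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, whenever the number of points is a Fibonacci number, the
Fibonacci lattice is the best two-dimensional lattice rule for integrating
periodic functions.  Specifically, for every smoothness parameter $\sigma>1$
and every weight, the Fibonacci lattice and its mirror image are the only
minimizers of the worst-case error in the Korobov space among lattices whose
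generator is relatively prime to the number of points.  The same holds for a
family of potentials of which all the Korobov errors are mixtures.  We then
remove the condition on the generator for weights below a threshold that does
not depend on the number of points.  In particular, every Fibonacci lattice
has the least periodic $L_2$-discrepancy among all integration lattices of
its size, which was previously known only by exhaustive search up to
$832{,}040$ points.  These results settle the lattice case of the conjecture
of Hinrichs and Oettershagen, and of its extension to arbitrary smoothness.
\end{abstract}

\section{Introduction}

Cubature rules for periodic functions~\cite{SJ94}, point sets of low
discrepancy~\cite{HKP21}, point sets without large empty
rectangles~\cite{BH20}, and repelling particles on a torus~\cite{BNR25} are
studied with quite different tools, yet in two dimensions they all point to
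one configuration, the Fibonacci lattice.  Is this lattice actually the best
one, or only the best up to a constant factor?

The Fibonacci lattice entered numerical analysis in 1959 through the work of
Bakhvalov~\cite{Bak59}.  For integers $N\geq1$ and~$g$, let
\[
  L(N,g)=\Bigl\{\Bigl(\frac jN,\frac{jg}{N}\Bigr)\bmod 1 :
  j=0,1,\dots,N-1\Bigr\}.
\]
With $F_0=0$, $F_1=1$, and $F_{n+1}=F_n+F_{n-1}$, the \emph{Fibonacci lattice}
is $\Phi_n=L(F_n,F_{n-1})$, and its \emph{mirror image} is $L(F_n,-F_{n-1})$.
More generally, an \emph{integration lattice} is any finite subgroup of the
torus $\R^2/\Z^2$.

A set $X$ of $N$ points on the torus approximates the integral of a function
by its average over~$X$.  The standard measure of the quality of this
approximation is
\begin{equation}\label{eq:P}
  P_{\sigma,p}(X)=\sum_{h\in\Z^2\setminus\{0\}}\omega(h_1)\,\omega(h_2)\,
  \Bigl|\frac1N\sum_{x\in X}e^{2\pi i\,h\cdot x}\Bigr|^2,
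\end{equation}
where $\omega(0)=1$ and $\omega(j)=p\,|2\pi j|^{-\sigma}$ for $j\neq0$.  This
is the squared worst-case error in the Korobov space with \emph{smoothness
parameter} $\sigma>1$ and \emph{weight} $p>0$.  For example, $\frac19P_{2,6}$
is the square of the periodic $L_2$-discrepancy~\cite{HO16}.

It is classical that $P_{\sigma,p}(\Phi_n)$ has the optimal order of magnitude
$n/F_n^{\sigma}$.  Hinrichs and Oettershagen~\cite{HO16} put forward the
conjecture that, for $\sigma=2$, the Fibonacci lattice is the exact minimizer
among all sets of $F_n$ points, and they gave a computer-assisted proof for
$F_n\leq13$ and $p\in\{1,6\}$.  Nagel~\cite{Nag25} and Bilyk, Nagel, and
Ruohoniemi~\cite{BNR25} proved optimality for wide classes of energies when
$F_n\leq5$, and the latter authors conjecture that all Fibonacci lattices
minimize many energies at once.  Haase and Nagel~\cite{HN26} record the
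conjecture for all $\sigma>1$ and all $p$ below some threshold
$\overline p(\sigma)$.

To our knowledge, the conjecture has been open even when the competitors are
restricted to lattices.  In this paper we prove it for lattices, for all $n$
and all~$\sigma$.  We do not prove it for arbitrary point sets.

\paragraph{Coprime Lattices.}
We call $L(N,g)$ \emph{coprime} if $\gcd(g,N)=1$.  These are the lattices
with $N$ distinct values in each coordinate, and many authors reserve the
name ``lattice'' for them~\cite{BNR25,HN26}.  Their error depends on $g$ only
through the sum of $|h_1h_2|^{-\sigma}$ over the solutions of
$h_1+gh_2\equiv0\pmod N$ with $h_1h_2\neq0$.

Zaremba~\cite{Zar66} showed that, for the Fibonacci lattice, the smallest of
the products $|h_1h_2|$ is $F_{n-2}$.  This determines the largest term of the
sum.  However, for fixed $\sigma$ there are on the order of $\log N$ terms of
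comparable size, so the largest term does not decide a comparison between two
lattices.  For $\sigma=2$, the periodic discrepancy is known up to constant
factors in terms of the continued fraction of $g/N$; see Nagel and
Pillichshammer~\cite{NP26}.  This again is too coarse to identify the
minimizer.  Breneis and Hinrichs~\cite{BH20} report that an exhaustive search
confirms the optimality of $\Phi_n$ among lattices for the periodic
$L_2$-discrepancy when $F_n\leq832{,}040$.

Exact extremal properties of the golden ratio are known for several other
functionals: the area of the largest empty periodic box~\cite{BH20}, the real
parts of cycle integrals of the modular $j$-function~\cite{BHI25}, and a
statistic of the spacings of multiples modulo an integer~\cite{CK26}.

In Section~\ref{sec:coprime} we show that $\Phi_n$ and its mirror image are
the only coprime lattices of minimum error.  In fact we show more: after
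multiplication by $N^\sigma$, the error of $\Phi_n$ is smaller than that of
every non-Fibonacci coprime lattice with $N\geq F_n\geq5$ points.

The proof combines several classical ideas.  As in the study of universal
optimality~\cite{Mon88,CK07}, we pass from power laws to Gaussians.
Integrating a Gaussian over all aspect ratios, a device of Hecke
(see~\cite{Zag75}), gives a Bessel potential, and Poisson summation exchanges
the long-range Bessel potentials for the short-range ones.  Weak
majorization~\cite{MOA11} then reduces all the short-range potentials to a
single elementary function.  For this function we prove an inequality for one
step of the Euclidean algorithm, with a correction term that telescopes, like
the sub-actions of ergodic optimization~\cite{Jen19}.  Finally, a variant of
Lam\'e's theorem shows that every competitor takes at least one more suitably
weighted step than the Fibonacci lattice.  This extra step pays for all the
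boundary terms.  The only numerical input is a short table of values of the
elementary function.

\paragraph{General Lattices.}
An integration lattice that is not coprime repeats values in some coordinate,
and it need not be cyclic.  Some restriction on $p$ is now necessary: for
large $p$, even $N$ points on a horizontal line have smaller error than the
Fibonacci lattice.  In Section~\ref{sec:general} we show that, for every
$\sigma>1$, there is a threshold $\overline p(\sigma)>0$, independent of~$n$,
below which $\Phi_n$ is optimal among all integration lattices.  For
$\sigma=2$ we can take $\overline p=6$, which covers the periodic
$L_2$-discrepancy.

\section{Euclid's Algorithm and the Dual Lattice}
\label{sec:euclid}

In this section we recall how the Euclidean algorithm organizes the solutions
of $h_1+gh_2\equiv0\pmod N$, and we bound its running time from below.  Let
$\gcd(g,N)=1$.  Define the \emph{dual lattice} $\Lambda$, its upper half
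$\Lambda^+$ without the axes, and the \emph{norm} $Q$ by
\begin{gather*}
  \Lambda=\{h\in\Z^2:h_1+gh_2\equiv0\pmod N\},\\
  \Lambda^+=\{h\in\Lambda:h_1\neq0,\ h_2>0\},\qquad
  Q(h)=|h_1h_2|/N .
\end{gather*}
Replacing $g$ by $N-g$ reflects $\Lambda$ and preserves all norms.  For the
rest of this section we therefore suppose that $N\geq3$ and $N/2<g<N$.

\subsection{The Convergent Vectors}

A rational number has two continued fraction expansions, and we use the one
that ends in~$1$:
\[
  g/N=[0;a_1,a_2,\dots,a_m],\qquad a_1=a_m=1 .
\]
Let $r_0=N$, $r_1=g$, $q_0=0$, $q_1=1$, and for $1\leq k\leq m$ let
\[
  r_{k+1}=r_{k-1}-a_kr_k,\qquad q_{k+1}=q_{k-1}+a_kq_k .
\]
Then $r_{m-1}=r_m=1$, $r_{m+1}=0$, $q_{m+1}=N$, and
$r_{k-1}q_k+r_kq_{k-1}=N$.  The vectors $v_k=((-1)^kr_k,\,q_k)$ satisfy
$v_{k+1}=v_{k-1}+a_kv_k$, and any two consecutive ones form a basis
of~$\Lambda$.  We call $v_1,\dots,v_m$ the \emph{convergent vectors}.

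For $1\leq k\leq m$, let $x_k=q_{k-1}/q_k$, $y_k=r_{k+1}/r_k$, and
$\lambda_k=a_k+x_k+y_k$.  Then $x_k,y_k\in[0,1]$ and $Q(v_k)=1/\lambda_k$.
Moreover,
\begin{equation}\label{eq:rec}
  x_{k+1}=\frac1{a_k+x_k},\qquad y_{k-1}=\frac1{a_k+y_k},\qquad
  x_1=y_m=0,\qquad x_2=y_{m-1}=1 .
\end{equation}

For example, $8/13=[0;1,1,1,1,1,1]$, and the values $\lambda_k$ are
$\frac{13}8,\frac{13}5,\frac{13}6,\frac{13}6,\frac{13}5,\frac{13}8$.  In
contrast, $9/13=[0;1,2,3,1]$, and the values are
$\frac{13}9,\frac{13}4,\frac{13}3,\frac{13}{10}$.  The second lattice has
fewer convergent vectors, but some of them have much smaller norm.  Our task
is to show that the second effect always outweighs the first.

\subsection{A Weighted Form of Lam\'e's Theorem}

We call an index $k$ a \emph{defect} if $a_k\geq2$.  There are no defects
precisely when $L(N,g)$ is a Fibonacci lattice, and $\Phi_n$ has $m=n-1$.
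Lam\'e's theorem says that Fibonacci numbers make the Euclidean algorithm run
the longest~\cite[Section~4.5.3]{Knu98}.  With suitable charges for large
quotients, they instead make it the cheapest.

The \emph{cost} $w(a)$ of a quotient $a$ is the least $w\geq1$ with
$a\leq F_{w+1}$.  Thus the quotients $1,2,3,4,5,6$ cost $1,2,3,4,4,5$.  Let
\[
  W=\sum_{k=1}^m w(a_k),\qquad W'=\sum_{k\text{ a defect}}w(a_k).
\]

\begin{lemma}\label{lem:lame}
If there is a defect and $N\geq F_n$, then $W\geq n$.
\end{lemma}

\begin{proof}
Let $W_k=w(a_1)+\dots+w(a_k)$.  We show by induction that $q_k\leq F_{W_k}$
and $q_{k+1}\leq F_{W_k+1}$.  Both hold for $k=0$.  With $s=W_{k-1}$ and
$w=w(a_k)$, we have $q_k\leq F_{s+1}\leq F_{s+w}$ and
\[
  q_{k+1}=a_kq_k+q_{k-1}\leq F_{w+1}F_{s+1}+F_wF_s=F_{s+w+1}.
\]
If $k$ is a defect, then $1<k<m$, $s\geq1$, and $w\geq2$, so $q_k<F_{W_k}$.
The displayed inequality is then strict at every later step.  Hence
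$F_n\leq N=q_{m+1}<F_{W+1}$.
\end{proof}

\subsection{The Cones Between Convergent Vectors}

The remaining vectors fall into cones, in the manner of Zagier's decomposition
of the zeta function of a real quadratic field~\cite{Zag75}.  For
$1\leq k\leq m$, let $C_k$ be the set of points of $\Lambda$ in the open cone
spanned by $v_{k-1}$ and~$v_{k+1}$.  Define $C_0$ in the same way from
$(-N,0)$ and~$v_1$, and $C_{m+1}$ from $v_m$ and $v_{m+1}=(0,N)$.  The vectors
$v_0,v_2,\dots$ turn monotonically toward the vertical axis from the right,
and $v_1,v_3,\dots$ do so from the left.

\begin{observation}\label{obs:cones}
The set $\Lambda^+$ is the disjoint union of $C_0,\dots,C_{m+1}$ and the sets
of positive integer multiples of $v_1,\dots,v_m$.
\end{observation}

We need two formulas for norms.  If $0<j<a_k$, then $v_{k-1}+jv_k$ lies
in~$C_k$, and
\begin{equation}\label{eq:intermediate}
  Q(v_{k-1}+jv_k)=\frac{(a_k-j+y_k)(j+x_k)}{\lambda_k}\leq\frac{\lambda_k}4,
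\end{equation}
because the two factors in the numerator sum to $\lambda_k$.  If $a_k=1$, then
$v_{k-1}$ and $v_{k+1}$ form a basis.  So $C_k$ consists of the vectors
$iv_{k-1}+jv_{k+1}$ with integers $i,j\geq1$, and their norms are
$Q_{ij}(x_k,y_k)$, where
\begin{equation}\label{eq:Qij}
  Q_{ij}(x,y)=\frac{\bigl(i+(i+j)y\bigr)\bigl(j+(i+j)x\bigr)}{1+x+y}.
\end{equation}

\section{Definitions and Notation}
\label{sec:definitions}

Let $\varphi=(1+\sqrt5)/2$ and $u_+=\max\{u,0\}$.  All logarithms are natural.
A coprime lattice is \emph{non-Fibonacci} if it is neither some $\Phi_j$ nor
the mirror image of some~$\Phi_j$.

A \emph{potential} is a function $\Psi:(0,\infty)\to[0,\infty)$.  The
\emph{energy} of a coprime lattice $L$ is
\[
  E_\Psi(L)=\sum_{h\in\Lambda^+}\Psi(Q(h)).
\]
We write $R_\sigma(L)$ for the energy of the potential $Q^{-\sigma}$, where
$\sigma>1$.  We write $\Theta_\alpha(L)$ for the energy of
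$K_0(2\pi\alpha Q)$, where $\alpha>0$ and $K_0$ is the modified Bessel
function.  These energies are finite, because the corresponding sums over all
$h\in\Z^2$ with $h_1h_2\neq0$ converge.

For a lattice, the exponential average in~\eqref{eq:P} is $1$ on the dual
lattice and $0$ elsewhere.  In the coprime case, the dual vectors on the axes
are the multiples of $(N,0)$ and $(0,N)$.  So, with $\gamma=p/(2\pi)^\sigma$,
\begin{equation}\label{eq:PR}
  N^\sigma P_{\sigma,p}(L)=4\gamma\zeta(\sigma)+2\gamma^2R_\sigma(L).
\end{equation}

Our \emph{reference potential} and its reciprocal form are
\[
  U(Q)=e^{-2\pi(Q-1/\sqrt5)}\sqrt{\frac{1+2\pi/\sqrt5}{1+2\pi Q}},
  \qquad f(\lambda)=U(1/\lambda).
\]
The function $U$ is convex and decreasing, and $f(\sqrt5)=1$.  For
$\tau\geq0$, we write $H_\tau(L)$ for the energy of the truncated potential
$(U-\tau)_+$.

\section{Coprime Lattices}
\label{sec:coprime}

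In this section we compare the Fibonacci lattice with all other coprime
lattices.

\subsection{Characterization}

\begin{theorem}\label{thm:main}
Let $n\geq5$, and let $L$ be a non-Fibonacci coprime lattice with $N\geq F_n$
points.  Then
\[
  \Theta_\alpha(L)>\Theta_\alpha(\Phi_n)\quad\text{for all }\alpha>0,
  \qquad
  R_\sigma(L)>R_\sigma(\Phi_n)\quad\text{for all }\sigma>1 .
\]
\end{theorem}

There are no non-Fibonacci coprime lattices with $N\leq3$.  Hence
Theorem~\ref{thm:main} and Equation~\eqref{eq:PR} give the following
characterization.

\begin{corollary}\label{cor:char}
Let $n\geq3$.  Among coprime lattices with $F_n$ points, the following are
equivalent for $L=L(F_n,g)$:
\begin{enumerate}
\item[\textup{(A)}] $L$ minimizes $P_{\sigma,p}$ for some $\sigma>1$ and $p>0$,
\item[\textup{(B)}] $L$ minimizes $P_{\sigma,p}$ for all $\sigma>1$ and $p>0$,
\item[\textup{(C)}] $L$ minimizes $\Theta_\alpha$ for all $\alpha>0$,
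\item[\STAR] $g\equiv\pm F_{n-1}\pmod{F_n}$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} has five parts.
Section~\ref{sec:potentials} reduces the Bessel potentials to the truncations
of~$U$.  Section~\ref{sec:step} shows that each step of the Euclidean
algorithm contributes at least its cost, up to a telescoping term.
Section~\ref{sec:largest} compares the largest terms of the two energies, and
Section~\ref{sec:remaining} compares the remaining terms.
Section~\ref{sec:minimum} puts these together.

\subsection{Properties of the Potentials}
\label{sec:potentials}

\begin{lemma}\label{lem:poisson}
For every $\alpha>0$ there is a constant $c(\alpha)$ such that every coprime
lattice $L$ with $N$ points satisfies
\[
  \Theta_\alpha(L)=\alpha^{-1}\Theta_{1/\alpha}(L)
  +\tfrac12(\alpha^{-1}-1)\log N+c(\alpha).
\]
\end{lemma}

\begin{proof}
For $s\in\R$, let
\[
  \theta(\alpha,s)=\sum_{h\in\Lambda}
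  \exp\bigl(-\pi\alpha(h_1^2e^s+h_2^2e^{-s})/N\bigr).
\]
This is the theta function of a planar lattice of determinant~$1$.  Such a
lattice is a rotation of its dual, so Poisson summation gives
$\theta(\alpha,s)=\alpha^{-1}\theta(1/\alpha,s)$.

Let $\vartheta(t)=\sum_{j\in\Z}e^{-\pi tj^2}$.  The vectors on the axes
contribute $\vartheta(\alpha Ne^s)+\vartheta(\alpha Ne^{-s})-1$ to
$\theta(\alpha,s)$.  Let $\theta_0(\alpha,s)$ be the contribution of the other
vectors.  Because $\int_\R\exp(-Ae^s-Be^{-s})\,ds=2K_0(2\sqrt{AB})$ for
$A,B>0$, we have $\int_\R\theta_0(\alpha,s)\,ds=4\Theta_\alpha(L)$.

Now let $\beta=\alpha^{-1}-1$ and
$\chi(s)=\alpha^{-1}\vartheta(e^s/\alpha)-\vartheta(\alpha e^s)$.  The Poisson
identity becomes
\begin{equation}\label{eq:offaxis}
  \theta_0(\alpha,s)-\alpha^{-1}\theta_0(1/\alpha,s)
  =\chi(\log N+s)+\chi(\log N-s)-\beta .
\end{equation}
As $s\to\infty$, we have $\chi(s)\to\beta$.  As $s\to-\infty$, we have
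$\chi(s)\to0$, because $\vartheta(t)=t^{-1/2}\vartheta(1/t)$ and the two
leading terms $\alpha^{-1/2}e^{-s/2}$ cancel.  In both cases the convergence
is faster than exponential, so $\chi_0=\chi-\beta\mathbf 1_{(0,\infty)}$ is
integrable.  Almost everywhere, the right-hand side of~\eqref{eq:offaxis}
equals
\[
  \chi_0(\log N+s)+\chi_0(\log N-s)+\beta\mathbf 1_{\{|s|<\log N\}} .
\]
Integrating over $s$ proves the lemma with $c(\alpha)=\frac12\int_\R\chi_0$.
\end{proof}

\begin{lemma}\label{lem:mixture}
For every $\alpha\geq1$ there is a nonnegative measure $\rho_\alpha$ on
$[0,U(0))$, positive on every nonempty open subinterval, such that
$\Theta_\alpha(L)=\int H_\tau(L)\,d\rho_\alpha(\tau)$ for every coprime
lattice~$L$.
\end{lemma}

\begin{proof}
Define $\psi$ on $(0,U(0))$ by $\psi(U(Q))=K_0(2\pi\alpha Q)$, and let
$t=2\pi Q$.  Because $K_0'=-K_1$, the derivative $\psi'(U(Q))$ is a positive
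constant times
\[
  \sqrt{\alpha t}\,e^{\alpha t}K_1(\alpha t)\;\cdot\;e^{-(\alpha-1)t}\;\cdot\;
  \frac{(1+t)^{3/2}}{\sqrt t\,(t+\frac32)} .
\]
The first factor is strictly decreasing in~$t$, by the standard formula
\[
  \sqrt x\,e^xK_1(x)=\int_0^\infty e^{-s}\sqrt{2s+s^2/x}\,ds .
\]
The second factor is nonincreasing.  The third has logarithmic derivative
$\frac32\bigl(\frac1{t+1}-\frac13\cdot\frac1t-\frac23\cdot\frac1{t+3/2}\bigr)$,
which is negative by the convexity of $1/t$.  Because $U$ is decreasing,
$\psi'$ is positive and strictly increasing.  Also $\psi(0+)=0$.  Hence
$\psi(u)=\int(u-\tau)_+\,d\rho_\alpha(\tau)$, where $\rho_\alpha$ has an atom
of mass $\psi'(0+)$ at $0$ and density $\psi''$ elsewhere.  Now sum
over~$\Lambda^+$.
\end{proof}

With $t=2\pi/\lambda$, we have
$f'(\lambda)=f(\lambda)\,\frac t\lambda\bigl(1+\frac1{2(1+t)}\bigr)$.  Direct
substitution gives the values that we need.

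\begin{fact}\label{fact:values}
We have $U(4/3)<0.0025$, $U(4/\sqrt5)<0.00013$, and $U(2)<0.00004$.  The
following values are correct to within $0.001$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
\lambda&6/5&4/3&3/2&8/5&5/3&9/5&2&\sqrt5&7/3\\\hline
f(\lambda)&0.069&0.122&0.216&0.288&0.342&0.466&0.688&1&1.142\\
f'(\lambda)&&&0.661&0.778&&1.005&&1.422&
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccc}
\lambda&5/2&8/3&\sqrt8&3&10/3&4&6&7&9\\\hline
f(\lambda)&1.401&1.677&1.959&2.269&2.898&4.203&7.951&9.591&12.377\\
f'(\lambda)&1.609&1.703&&&&&&1.554&
\end{array}
\]
\end{fact}

\begin{lemma}\label{lem:shape}
The function $f$ is increasing, it is convex on $(0,3]$, and $f'\geq1.4$ on
$[\sqrt5,7]$.
\end{lemma}

\begin{proof}
The first claim holds because $U$ is decreasing.  With $t=2\pi/\lambda$, the
sign of $f''(\lambda)$ is the sign of
\[
  t+\frac{3t}{2(1+t)}-\frac{t}{t+3/2}-2 .
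\]
This expression is positive for $t\geq2$, which gives the convexity.  Its
derivative in $t$ is at least~$\frac13$, so $f'$ first increases and then
decreases.  Thus the minimum of $f'$ on $[\sqrt5,7]$ is attained at an
endpoint.
\end{proof}

\subsection{One Step of the Algorithm}
\label{sec:step}

For an integer $a\geq1$ and $\lambda\in[a,a+2]$, the \emph{block}
$B(a,\lambda)$ is the following list of $w(a)$ numbers:
\begin{itemize}
\item if $a\leq3$, the number $f(\lambda)$ followed by $a-1$ copies of
  $f(4/\lambda)$;
\item if $a\geq4$, the numbers $f(\lambda/j^2)$ for $1\leq j\leq w(a)-2$,
  followed by two zeroes.
\end{itemize}
Let $b(a,\lambda)$ be the sum of the block.  Because $Q(jv_k)=j^2/\lambda_k$,
Inequality~\eqref{eq:intermediate} gives the following.

\begin{observation}\label{obs:blocks}
The nonzero entries of $B(a_k,\lambda_k)$ are lower bounds for $U(Q(h))$ at
distinct vectors~$h$.  The first of these vectors is~$v_k$.  There are others
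only if $k$ is a defect, and they are multiples of $v_k$ or lie in~$C_k$.
\end{observation}

Let $\eta=\varphi f'(\sqrt5)/\sqrt5$, so that $1.028<\eta<1.03$.

\begin{lemma}\label{lem:step}
Let $a\geq1$ be an integer, let $x,y\in[0,1]$, and let
\[
  \lambda=a+x+y,\qquad \Delta=x-\frac1{a+x}+y-\frac1{a+y}.
\]
Then:
\begin{enumerate}
\item[\textup{(a)}] if $a=1$, then $b(a,\lambda)\geq1+\eta\Delta$,
\item[\textup{(b)}] if $a\geq2$, then
  $b(a,\lambda)\geq1.02\,w(a)+\eta\Delta$,
\item[\textup{(c)}] if $a=2$ and $\lambda\geq\sqrt8$, then
  $f(\lambda)\geq1.9+\eta\Delta$, and
\item[\textup{(d)}] $f(1+x)+\eta(1-x)\geq0.65$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the convexity of $1/t$,
\[
  \Delta\leq\Delta_a(\lambda):=\lambda-a-\frac4{\lambda+a}
  =\frac{\lambda^2-a^2-4}{\lambda+a}.
\]
The function $\Delta_a$ is concave, and
$\Delta_a'(\lambda)=1+4/(\lambda+a)^2$.  Let $G_a=f-\eta\Delta_a$.

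The function $G_1$ is convex on $[1,3]$.  Because
$\Delta_1'(\sqrt5)=\sqrt5/\varphi$, our choice of $\eta$ gives
$G_1'(\sqrt5)=0$.  Hence $G_1\geq G_1(\sqrt5)=1$.  This proves~(a).

For $a\geq2$ and $\lambda\geq a$ we have
$\eta\Delta_a'(\lambda)\leq\frac54\eta<1.4$.  By Lemma~\ref{lem:shape},
\begin{equation}\label{eq:mono}
  G_a\text{ is increasing on }[\max\{a,\sqrt5\},7]
  \qquad\text{for }2\leq a\leq5 .
\end{equation}
Because $G_2(\sqrt8)=f(\sqrt8)>1.9$, this proves~(c).

The function $f(\lambda)+\eta(2-\lambda)$ is convex on $[1,2]$.  At
$\lambda=9/5$ its value exceeds $0.67$ and its derivative lies in
$(-0.03,0)$.  Its tangent there proves~(d).

For (b), we consider four cases.

\textbf{Case 1.} $a=2$:
Let $G(\lambda)=G_2(\lambda)+f(4/\lambda)$.  Because
$f(4/\lambda)=U(\lambda/4)$, the function $G$ is convex on $[2,3]$.  By
Fact~\ref{fact:values},
\[
  G(\tfrac52)>2.08,\qquad -0.13<G'(\tfrac52)<0,\qquad
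  G(\tfrac83)>2.08,\qquad G'(\tfrac83)>0 .
\]
The two tangents give $G>2.08-0.13/6>2.04$ on $[2,\frac83]$ and $G>2.08$ on
$[\frac83,3]$.  On $[3,4]$ we have $G\geq G_2(3)=f(3)-\eta/5>2.06$
by~\eqref{eq:mono}.

\textbf{Case 2.} $a=3$:
We need $G_3(\lambda)+2f(4/\lambda)\geq3.06$.  By~\eqref{eq:mono}, on
$[3,\frac{10}3]$ the left-hand side is at least
$f(3)+\frac23\eta+2f(\frac65)>3.08$.  On $[\frac{10}3,5]$ it is at least
$G_3(\frac{10}3)=f(\frac{10}3)+\frac{17}{57}\eta>3.2$.

\textbf{Case 3.} $a\in\{4,5\}$:
Here $w(a)=4$, and $G_a(\lambda)\geq G_a(a)>f(4)>4.08$ by~\eqref{eq:mono}.

\textbf{Case 4.} $a\geq6$:
Let $w=w(a)$.  Because $\Delta\leq2$, it suffices to show that
$b(a,\lambda)\geq1.02w+2.06$.  If $w=5$, this follows from
$f(\lambda)\geq f(6)>7.9$.  If $6\leq w\leq10$, then $a\geq9$, and it follows
from $f(9)>12.3$.  If $w\geq11$, then $a>F_w\geq\frac23w^2$, by induction from
$F_{11}=89$.  Thus $\lambda/j^2\geq6$ for all $j\leq w/3$, and
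$b(a,\lambda)\geq7.9(w-2)/3>1.02w+2.06$.
\end{proof}

\subsection{The Largest Terms}
\label{sec:largest}

From now on, $n$ and $L$ are as in Theorem~\ref{thm:main}, and we use the
notation of Section~\ref{sec:euclid} for~$L$.  The corresponding quantities
for $\Phi_n$ carry an asterisk.  By Lemma~\ref{lem:lame}, $W\geq n\geq5$.

Concatenating the blocks $B(a_k,\lambda_k)$ for $1\leq k\leq m$ gives a list
of $W$ numbers.  Let $S_j$ be the sum of its $j$ largest entries; this is a
concave function of~$j$.  Likewise, $S_j^*$ is the sum of the $j$ largest of
$f(\lambda_1^*),\dots,f(\lambda_{n-1}^*)$.

\begin{lemma}\label{lem:fib}
We have $\frac32\leq\lambda_k^*\leq\frac83$ for all $k$, and
\[
  S_1^*\leq1.7,\qquad S_j^*\leq j+1.4\ \text{ for all }j,\qquad
  S_{n-2}^*\leq n-1.25,\qquad S_{n-1}^*\leq n-0.9 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:rec}, $x_k^*=F_{k-1}/F_k$ and $\lambda_k^*=1+x_k^*+x_{n-k}^*$.
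Here $x_1^*=0$, $x_2^*=1$, and $x_k^*\in[\frac12,\frac23]$ for $k\geq3$.
Because $n\geq5$, one of $k$ and $n-k$ is at least~$3$.  This gives the bounds
on $\lambda_k^*$ and on $S_1^*$, as well as
$f(\lambda_1^*)=f(\lambda_{n-1}^*)\leq f(\frac53)<0.35$.

Let $\delta_k=x_k^*-1/\varphi=(-1)^k/(\varphi^kF_k)$, so that
$\lambda_k^*-\sqrt5=\delta_k+\delta_{n-k}$.  We have $\delta_2<0.382$,
$\delta_4<0.049$, and $\delta_{k+2}<\delta_k/6$ for even~$k$.  So the positive
$\delta_k$ sum to less than $0.441$.  The chord of $f$ over $[\sqrt5,\frac83]$
has slope less than $1.58$.  By convexity,
\[
  \sum_{k=1}^{n-1}\bigl(f(\lambda_k^*)-1\bigr)_+
  \leq1.58\cdot2\cdot0.441<1.4 .
\]
Hence any $j$ of the values sum to at most $j+1.4$.  The last two bounds
follow, because any $n-2$ of the values include one of the two end values, and
all $n-1$ include both.
\end{proof}

\begin{lemma}\label{lem:other}
We have $S_1\geq1.7$, $S_j\geq j+1.4$ for $2\leq j\leq W-3$, and
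\[
  S_{W-2}\geq W-1.25,\qquad S_{W-1}\geq W-0.9,\qquad
  S_W\geq W-0.7+0.02\,W' .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step}(a) and~(b) to $(a_k,x_k,y_k)$ for
$2\leq k\leq m-1$.  By~\eqref{eq:rec}, the terms $\Delta$ telescope:
\begin{equation}\label{eq:telescope}
  \sum_{k=2}^{m-1}(x_k-x_{k+1}+y_k-y_{k-1})=(1-x_m)+(1-y_1).
\end{equation}
The two end entries of the list are $f(1+y_1)$ and $f(1+x_m)$.  By
Lemma~\ref{lem:step}(d), $S_W\geq(W-2)+0.02\,W'+2\cdot0.65$, as claimed.

Next we prove that
\begin{equation}\label{eq:three}
  S_1\geq2.4\ \text{ or }\ S_2\geq3.4;\qquad
  S_{W-3}\geq W-1.6;\qquad S_{W-1}\geq W-0.9 .
\end{equation}
Let $a$ be the largest quotient.  By~\eqref{eq:rec}, $x_k,y_k\geq1/(a+1)$ for
$2\leq k\leq m-1$.  We consider two cases.

\textbf{Case 1.} $a\geq3$:
Choose $k$ with $a_k=a$.  Then $\lambda_k\geq a+2/(a+1)\geq\frac72$, so
$S_1\geq2.4$.  The block of $k$ contains two entries that are at most
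$f(\frac43)<0.125$, and the first entry of the list is at most $f(2)<0.69$.
Because $W'\geq3$, we have $S_W\geq W-0.64$.  Deleting the three entries just
named gives $S_{W-3}\geq W-1.58$, and deleting only one of the first two gives
$S_{W-1}\geq W-0.77$.

\textbf{Case 2.} $a=2$:
Let $k$ be the first defect.  Then $x_k\geq\frac12$ and $y_k\geq\frac13$, so
$\lambda_k\geq\frac{17}6>\sqrt8$.  By symmetry, the same bound holds at the
last defect.  If there are at least two defects, then
$S_2\geq2f(\sqrt8)>3.4$.  Otherwise $y_k\geq\frac12$ as well.  In this
situation, if $k=2$, then $\lambda_k\geq\frac72$ and $S_1\geq2.4$.  If $k>2$,
then $\lambda_k\geq3$ and $\lambda_2=2+y_2\geq\frac73$, so
$S_2\geq f(3)+f(\frac73)>3.4$.

The second entry of the block of $k$ is at most $f(\frac32)<0.22$, and
$S_W\geq W-0.66$.  Hence $S_{W-1}\geq W-0.88$.  Now delete this entry together
with the two end entries.  We sum Lemma~\ref{lem:step} as before, but use
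part~(c) at the index~$k$.  Because $y_1=1/(a_2+y_2)\leq\frac34$, and
similarly $x_m\leq\frac34$, Equation~\eqref{eq:telescope} gives
\[
  S_{W-3}\geq(W-4)+1.9+\eta/2>W-1.6 .
\]

This proves~\eqref{eq:three}.  Because $S_j-j$ is concave, it is at least
$1.4$ for $2\leq j\leq W-3$.  Concavity also gives $S_1\geq S_2/2\geq1.7$ and
$S_{W-2}\geq(S_{W-3}+S_{W-1})/2\geq W-1.25$.
\end{proof}

Because $W\geq n$, the two lemmas combine as follows.

\begin{corollary}\label{cor:major}
We have $S_j\geq S_j^*$ for all $1\leq j\leq n-1$.\qed
\end{corollary}

\subsection{The Remaining Terms}
\label{sec:remaining}

The other vectors of the Fibonacci lattice contribute very little per step,
but the number of steps is unbounded, so we must match them with vectors for
$L$.  Fix $\tau\geq0$, and let $\Psi=(U-\tau)_+$.  For
$x,y\in[\frac12,1]$, let
\[
  T(x,y)=\sum_{j\geq2}\Psi\Bigl(\frac{j^2}{1+x+y}\Bigr)
  +\sum_{i,j\geq1}\Psi\bigl(Q_{ij}(x,y)\bigr),
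  \qquad T_0=T(1/\varphi,1/\varphi).
\]
An index $k$ with $2\leq k\leq m-1$ is \emph{regular} if
$a_{k-1}=a_k=a_{k+1}=1$.  In this case $x_k,y_k\in[\frac12,1]$, and
$T(x_k,y_k)$ is the contribution to $H_\tau$ of $C_k$ and of the vectors
$jv_k$ with $j\geq2$.  A \emph{run} is a maximal set of consecutive regular
indices.

\begin{lemma}\label{lem:run}
Every argument of $\Psi$ in $T(x,y)$ is at least $\frac43$, and
$0\leq T_0\leq0.001$.  Over any run of any coprime lattice,
$\sum_k|T(x_k,y_k)-T_0|\leq0.03$.
\end{lemma}

\begin{proof}
The argument $j^2/(1+x+y)$ is at least $j^2/3$, and its partial derivatives
have absolute value at most $j^2/4$.  With $s=i+j$, Equation~\eqref{eq:Qij}
gives
\[
  \frac{\partial Q_{ij}}{\partial x}=\Bigl(\frac{i+sy}{1+x+y}\Bigr)^2\in[0,s^2],
\]
and symmetrically for~$y$.  Hence
$Q_{ij}(x,y)\geq Q_{ij}(\frac12,\frac12)=\frac12ij+\frac38s^2\geq s\geq2$.
This proves the first claim.

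We have $U(Q+t)\leq e^{-2\pi t}U(Q)$ for $t\geq0$, and $|U'(Q)|\leq7U(Q)$ for
$Q\geq\frac43$.  By Fact~\ref{fact:values},
\[
  T_0\leq\sum_{j\geq2}U(j^2/\sqrt5)+\sum_{s\geq2}(s-1)U(s)<0.001 .
\]
Moreover, because $u\mapsto(u-\tau)_+$ is $1$-Lipschitz, $T$ is Lipschitz in
each variable with constant
\[
  7\sum_{j\geq2}\frac{j^2}4U(j^2/3)+7\sum_{s\geq2}(s-1)s^2U(s)
  <7\,(0.0026+0.0002)<0.02 .
\]
Along a run, $|x_k-1/\varphi|<0.39$ and
\[
  |x_{k+1}-1/\varphi|=\frac{|x_k-1/\varphi|}{\varphi(1+x_k)}
  \leq0.42\,|x_k-1/\varphi| .
\]
Thus $\sum_k|x_k-1/\varphi|<0.7$.  The same holds for the $y_k$, read
backwards.  The total is at most $0.02\cdot1.4<0.03$.
\end{proof}

\begin{lemma}\label{lem:tails}
The following hold.
\begin{enumerate}
\item[\textup{(a)}] For $L$, the sum of $T(x_k,y_k)$ over all regular indices
  is at least $(n-3)T_0-0.02\,W'-0.03$.
\item[\textup{(b)}] For $\Phi_n$, the vectors other than the convergent
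  vectors contribute at most $(n-3)T_0+0.05$ to $H_\tau$.  They contribute
  nothing if $\tau\geq0.0025$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the number of defects of $L$, so that $2J\leq W'$ and $m=W-W'+J$.
There are at most $J+1$ runs, and the number of regular indices is at least
$m-2-3J\geq n-2-2W'$.  By Lemma~\ref{lem:run}, the sum in (a) is at least
$(n-3)T_0-0.002\,W'-0.03(J+1)$.  This proves~(a).

For $\Phi_n$, the indices $2,\dots,n-2$ form one run, which contributes at
most $(n-3)T_0+0.03$.  By Observation~\ref{obs:cones}, six families of vectors
remain.  Two of them consist of the multiples $jv_1^*$ and $jv_{n-1}^*$ with
$j\geq2$.  The other four are the cones $C_0^*,C_1^*,C_{n-1}^*,C_n^*$.  Each
of these cones is spanned by a basis consisting of a vector $z$ of length
$F_n$ on an axis and a convergent vector $v$ at distance $1$ from that axis.
Hence $Q(iz+jv)=j\,(i+jQ(v))$.  By Lemma~\ref{lem:fib}, every convergent
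vector has norm at least~$\frac13$.  So the norms in the first two families
are at least $j^2/3$ with $j\geq2$, and those in the cones are at least
$ij+\frac13$ with $i,j\geq1$.  Because $U(\frac43)<0.0025$ and
$U(Q+t)\leq e^{-2\pi t}U(Q)$, each family contributes less than $0.003$.
Finally, every norm considered in this paragraph is at least~$\frac43$, which
gives the last claim.
\end{proof}

\subsection{Lattices with Minimum Energy}
\label{sec:minimum}

\begin{lemma}\label{lem:truncated}
We have $H_\tau(L)\geq H_\tau(\Phi_n)$ for all $\tau\geq0$, with strict
inequality if $\tau<0.0025$.
\end{lemma}

\begin{proof}
By Observations~\ref{obs:cones} and~\ref{obs:blocks}, the nonzero entries of
the list and the terms of the sums $T(x_k,y_k)$, for regular~$k$, all come
from distinct vectors.  Hence, for $0\leq j\leq W$,
\begin{equation}\label{eq:lower}
  H_\tau(L)\geq S_j-j\tau+\sum_{k\text{ regular}}T(x_k,y_k).
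\end{equation}

First suppose that $\tau\geq0.0025$.  Let $j$ be the number of indices $k$
with $f(\lambda_k^*)>\tau$.  By Lemma~\ref{lem:tails}(b),
$H_\tau(\Phi_n)=S_j^*-j\tau$, so the claim follows from~\eqref{eq:lower} and
Corollary~\ref{cor:major}.

Now suppose that $\tau<0.0025$.  Take $j=W\geq n$ in~\eqref{eq:lower}.
Lemmas~\ref{lem:other} and~\ref{lem:tails}(a) give
\[
  H_\tau(L)\geq n(1-\tau)+(n-3)T_0-0.73 .
\]
Every $f(\lambda_k^*)$ is at least $f(\frac32)>\tau$.  So
Lemmas~\ref{lem:fib} and~\ref{lem:tails}(b) give
\[
  H_\tau(\Phi_n)\leq n-0.9-(n-1)\tau+(n-3)T_0+0.05
  <n(1-\tau)+(n-3)T_0-0.84 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D(\alpha)=\Theta_\alpha(L)-\Theta_\alpha(\Phi_n)$.  For $\alpha\geq1$,
Lemmas~\ref{lem:mixture} and~\ref{lem:truncated} give $D(\alpha)>0$.  For
$\alpha<1$, Lemma~\ref{lem:poisson} gives
\[
  D(\alpha)=\alpha^{-1}D(1/\alpha)+\tfrac12(\alpha^{-1}-1)\log(N/F_n)>0 .
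\]
Finally,
$\int_0^\infty K_0(2\pi\alpha Q)\,\alpha^{\sigma-1}d\alpha
=\frac14\pi^{-\sigma}\Gamma(\sigma/2)^2\,Q^{-\sigma}$.  Summing over each of
the two dual lattices, we obtain
\[
  R_\sigma(L)-R_\sigma(\Phi_n)
  =\frac{4\pi^\sigma}{\Gamma(\sigma/2)^2}
  \int_0^\infty D(\alpha)\,\alpha^{\sigma-1}d\alpha>0 .\qedhere
\]
\end{proof}

\section{General Lattices}
\label{sec:general}

In this section we extend Corollary~\ref{cor:char} to all integration
lattices.  The dual of such a lattice is a stretched copy of the dual of a
smaller coprime lattice, to which Theorem~\ref{thm:main} applies.  It then
remains to compare Fibonacci lattices of different sizes.

For this comparison we use two results of Haase and Nagel~\cite{HN26}.  Let
$Z_\sigma(t)=\sum_{j\in\Z}|j+t|^{-\sigma}$, and let
\[
  \Sigma_\sigma(n)=\sum_{r=1}^{F_n-1}
  Z_\sigma(r/F_n)\,Z_\sigma(rF_{n-1}/F_n).
\]
They prove that, for each $\sigma>1$, there are constants $C$ and $D$ with
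$F_n^{-\sigma}\Sigma_\sigma(n)=Cn+D+o(1)$ as $n\to\infty$.  For $\sigma=2$,
where $Z_2(t)=\pi^2/\sin^2\pi t$, they prove the identity
\[
  \pi^{-4}\Sigma_2(n)=\frac{4n}{75}F_{2n}-\frac{17}{225}F_n^2
  -(-1)^n\frac2{15}-\frac19 .
\]
Grouping the dual vectors by their residues modulo $F_n$ gives
$2R_\sigma(\Phi_n)=F_n^{-\sigma}\bigl(\Sigma_\sigma(n)+4\zeta(\sigma)^2\bigr)$.
So these results take the following form.

\begin{fact}\label{fact:HN}
For every $\sigma>1$ there is a constant $c_\sigma\geq0$ such that
$R_\sigma(\Phi_n)=c_\sigma n+O_\sigma(1)$ for $n\geq2$.  Moreover,
\[
  \frac2{\pi^4}R_2(\Phi_n)=\frac{4\sqrt5}{75}\,n-\frac{17}{225}+\varepsilon_n,
  \qquad
  \varepsilon_n=(-1)^n\Bigl(\frac{8n}{75\varphi^nF_n}-\frac2{15F_n^2}\Bigr).
\]
\end{fact}

We have $-0.052<\varepsilon_n<0.006$ for all $n\geq2$.  This is checked
directly for $n\leq5$, and for $n\geq6$ both terms in the parentheses are less
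than $0.005$.

\subsection{Connection Between General and Coprime Lattices}

\begin{lemma}\label{lem:stretch}
Let $X$ be an integration lattice with $N$ points.  There are positive
integers $d_1,d_2$ and a coprime lattice $L$ with $N/(d_1d_2)$ points such
that, for all $\sigma>1$ and $p>0$,
\[
  N^\sigma P_{\sigma,p}(X)=2\gamma\zeta(\sigma)(d_1^\sigma+d_2^\sigma)
  +2\gamma^2R_\sigma(L).
\]
If $d_1=d_2=1$, then $X=L$.
\end{lemma}

\begin{proof}
The dual $X^\perp=\{h\in\Z^2:h\cdot x\in\Z\text{ for all }x\in X\}$ has index
$N$ in~$\Z^2$.  Let $d_i\Z$ be its projection to the $i$th coordinate.
Dividing the $i$th coordinate by $d_i$ gives a subgroup $\Lambda$ of index
$M=N/(d_1d_2)$ whose two projections are onto.  Thus $\Lambda$ has a basis
$(M,0)$, $(-g,1)$ with $\gcd(g,M)=1$, and it is the dual lattice of
$L=L(M,g)$.  The value $|h_1h_2|/N$ at a vector of $X^\perp$ equals the norm
of the corresponding vector of~$\Lambda$.  The vectors of $X^\perp$ on the
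axes are the multiples of $(N/d_2,0)$ and $(0,N/d_1)$.  The formula now
follows from~\eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:compare}
For every coprime lattice $L$ with $M$ points, there is an integer $j\geq2$
such that $M\leq\varphi^{j+0.9}$ and $R_\sigma(L)\geq R_\sigma(\Phi_j)$ for
all $\sigma>1$.
\end{lemma}

\begin{proof}
If $M\neq4$, choose $j\geq2$ with $F_j\leq M<F_{j+1}$, so that
$M<\varphi^j$.  Either $L$ is $\Phi_j$ or its mirror image, or else $j\geq5$
and Theorem~\ref{thm:main} applies.

If $M=4$, take $j=2$, and note that $4<\varphi^{2.9}$.  On each horizontal
line of $\Lambda^+$, the $i$th vector on either side of the vertical axis has
$|h_1|\leq iM$.  Hence $R_\sigma(L)\geq2\zeta(\sigma)^2=R_\sigma(\Phi_2)$.
\end{proof}

The inequality $R_\sigma(L)\geq2\zeta(\sigma)^2$ in this proof holds for every
coprime lattice, and it is strict when $M\geq2$.  For $X=L(N,0)$,
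Lemma~\ref{lem:stretch} produces the one-point lattice~$\Phi_2$.  This is why
points on a horizontal line win for large~$p$.

Lemma~\ref{lem:compare} and Fact~\ref{fact:HN} also give a sharp bound for an
arbitrary number of points.

\begin{corollary}
For every $\sigma>1$, every coprime lattice $L$ with $N$ points satisfies
\[
  R_\sigma(L)\geq c_\sigma\frac{\log N}{\log\varphi}-O_\sigma(1),
\]
and the Fibonacci lattices attain this bound up to the additive constant.\qed
\end{corollary}

\subsection{Characterization of Optimal Lattices}

\begin{theorem}\label{thm:general}
For every $\sigma>1$ there is a number $\overline p(\sigma)>0$ with the
following property.  For all $n\geq3$ and $0<p\leq\overline p(\sigma)$, the
only integration lattices with $F_n$ points that minimize $P_{\sigma,p}$ among
such lattices are $\Phi_n$ and its mirror image.  One can take
$\overline p(2)=6$.
\end{theorem}

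\begin{proof}
Let $X$ be an integration lattice with $F_n$ points.  Take $d_1$, $d_2$, and
$L$ from Lemma~\ref{lem:stretch}, and let $d=d_1d_2$.
Corollary~\ref{cor:char} handles the case $d=1$, so suppose that $d\geq2$.
Take $j$ from Lemma~\ref{lem:compare}.  Because
$\varphi^{n-2}\leq F_n\leq d\,\varphi^{j+0.9}$,
\begin{equation}\label{eq:gap}
  n-j\leq2.9+2.08\log d .
\end{equation}
To prove that $P_{\sigma,p}(X)>P_{\sigma,p}(\Phi_n)$, it suffices to show that
\begin{equation}\label{eq:goal}
  \gamma\bigl(R_\sigma(\Phi_n)-R_\sigma(\Phi_j)\bigr)
  <\zeta(\sigma)\,(d_1^\sigma+d_2^\sigma-2).
\end{equation}

By Fact~\ref{fact:HN} and~\eqref{eq:gap}, and because $d\geq2$, the left-hand
side of~\eqref{eq:goal} is at most $\gamma A_\sigma\log d$, for a constant
$A_\sigma$ that depends only on~$\sigma$.  The right-hand side is greater than
$(d_1-1)+(d_2-1)\geq\log d$.  Thus~\eqref{eq:goal} holds whenever
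$\gamma A_\sigma\leq1$.

Now let $\sigma=2$ and $p\leq6$.  Because $4\sqrt5/75<0.12$,
Fact~\ref{fact:HN} and~\eqref{eq:gap} give
\[
  \frac2{\pi^4}\bigl(R_2(\Phi_n)-R_2(\Phi_j)\bigr)
  \leq0.12\,(2.9+2.08\log d)+0.058<0.41+0.25\log d .
\]
Because $\gamma=p/(4\pi^2)$ and $\zeta(2)=\pi^2/6$,
Inequality~\eqref{eq:goal} follows from
\[
  4.5\,(0.41+0.25\log d)\leq d_1^2+d_2^2-2 .
\]
For $d=2$, the left-hand side is less than $2.7$ and the right-hand side
is~$3$.  For $d\geq3$, the right-hand side is at least $2d-2$, which exceeds
the left-hand side at $d=3$ and grows faster.
\end{proof}

Taking $\sigma=2$ and $p=6$, we obtain the statement that Breneis and
Hinrichs~\cite{BH20} verified for $n\leq30$.

\begin{corollary}
For every $n\geq3$, the Fibonacci lattice $\Phi_n$ has the least periodic
$L_2$-discrepancy among all integration lattices with $F_n$ points.  Up to
reflection, it is the only such lattice.\qed
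\end{corollary}

\end{document}
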